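\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the eleven unknowns theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.-W. Sun showed that every recursively enumerable subset of $\N$ is defined
by one polynomial equation in eight integer unknowns and one nonnegative
unknown, all of which may be taken arbitrarily large, and also by one
equation in nine integer unknowns and one nonzero unknown. Hence Hilbert's
Tenth Problem over $\Z$ is undecidable in eleven unknowns. We give a short
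proof of the full theorem. The three Pell equations used to specify a term
of a Lucas sequence leave one index largely free. We store all the unknowns
of a given equation in the residues of that index, and test them with a
single inequality. The reduction needs no counting of carries, no
Diophantine definition of powers or binomial coefficients, and no
relation-combining theorem.
\end{abstract}
\maketitle

\section{Introduction}

The tenth problem on Hilbert's list of 1900 calls for a procedure that
decides whether a polynomial with integer coefficients has a zero in
integers. There is no such procedure. Indeed, not every r.e.\ (recursively
enumerable) subset of $\N=\{0,1,2,\ldots\}$ is recursive, while
Matiyasevich \cite{M70}, completing the work of Davis, Putnam and Robinson
\cite{DPR}, proved the following. (All unknowns in this paper are integers.)
\medskip

\noindent{\bf The MDPR Theorem.} {\it For each r.e.\ set $\A\subseteq\N$,
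some polynomial $W$ over $\Z$ satisfies
$$\A=\{a\in\N:\ W(a,z_1,\ldots,z_\nu)=0\ \text{for some}\
z_1,\ldots,z_\nu\in\N\}.$$}

Matiyasevich and Robinson \cite{MR} brought the number $\nu$ down to $13$.
Matiyasevich \cite{M77} then reached $\nu=9$, and the details were published
by Jones \cite{J82}. For unknowns of unrestricted sign, Tung \cite{T85}
deduced the bound $27$ and Sun \cite{S92b} the bound $20$. The bound $11$
comes from the main theorem of Sun's paper \cite{S21}, which is our subject.

\begin{theorem}[{Sun \cite[Theorem 1.1]{S21}}]\label{main}
To each r.e.\ set $\A\subseteq\N$ one can attach polynomials
$P_\A\in\Z[z_0,\ldots,z_9]$ and $Q_\A\in\Z[z_0,\ldots,z_{10}]$ so that the
following hold for all $a\in\N$.

{\rm (i)} We have
\begin{equation}\label{sound}
\exists z_1\ldots\exists z_8\,\exists z_9\gs0\,
[P_\A(a,z_1,\ldots,z_9)=0]\ \Longrightarrow\ a\in\A
\end{equation}
and
\begin{equation}\label{large}
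a\in\A\ \Longrightarrow\ \forall Z>0\,\exists z_1\gs Z\ldots\exists z_9\gs Z\,
[P_\A(a,z_1,\ldots,z_9)=0].
\end{equation}

{\rm (ii)} We have
\begin{equation}\label{nonzero}
a\in\A\iff\exists z_1\ldots\exists z_9\,\exists z_{10}\ne0\,
[Q_\A(a,z_1,\ldots,z_{10})=0].
\end{equation}
\end{theorem}

\begin{corollary}\label{eleven}
Solvability of polynomial equations with integer coefficients is undecidable
for $11$ unknowns over $\Z$, and for $9$ unknowns over $\N$.
\end{corollary}

The proof in \cite{S21}, like that in \cite{J82}, has three stages. First,
the unknowns of $W$ become digits of one number, and Kummer's theorem on
carries turns the equation into a divisibility condition on a binomial
coefficient. Second, that coefficient is extracted from a quotient of two
Lucas terms, and the base is forced to be a prime power. Third, the
resulting conditions are merged by the relation-combining theorem of
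\cite{MR}. The formalized treatment in \cite{BD,BDHMS} keeps these stages.

Recently Sun \cite{S26a} reached $9$ unknowns over $\Z$ by replacing the
quotient in the second stage with a generating function. That proof quotes
the first stage from \cite{S21} and still uses the third. It is reported in
\cite[Section 1]{S26b} that Sun and Xie have reached $5$ integer unknowns.
We know their work only through this report, so we cannot compare methods
with it. Our aim is a simple proof, and we claim no new bound.

We dispense with all three stages. What we keep from the earlier proofs is
the classical system of three Pell equations that specifies a single Lucas
term, and we prove what we need about it. For an integer $A\gs2$, write
$$M=A-1,\qquad \Delta=A^2-1,\qquad \alpha=A+\sqrt\Delta.$$
For $k\in\Z$, define the integers $x_k=x_k(A)$ and $y_k=y_k(A)$, and the
number $w_k$, by
\begin{equation}\label{seq}
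\alpha^k=x_k+y_k\sqrt\Delta\qquad\text{and}\qquad x_k=1+Mw_k.
\end{equation}
Then $y_k\equiv k$ and $w_k\equiv k^2$ modulo $M$.

Here is the idea. The system that specifies $(x_b,y_b)$ contains an
auxiliary pair $(x_t,y_t)$, where $t$ may be any nonzero multiple of $by_b$.
We choose $t$ to have prescribed residues $t_i\in[-ib,ib]$ modulo $2ib+1$
for $i=1,\ldots,n$. The number $m_i=y_{ib}+y_{ib+1}$ is a polynomial in
$A,x_b,y_b$, so it costs no unknown. When $A$ is large, the fractions
$y_t/m_i$ and $w_t/m_i$ are close to integers \emph{for every $t$}, and
these integers reveal $t_i$ and $t_i^2$ modulo $M$. The closeness is
automatic, so it need not be checked for each $i$. Rounding one linear
combination of the fractions then tests a whole system of quadratic
equations in $t_1,\ldots,t_n$.

Coding a tuple by its residues modulo the terms of an arithmetic progression
is G\"odel's idea \cite{G31}. Rounding by means of an inequality occurs in
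\cite{MR,J82,S21,S26a}. The freedom in the auxiliary Pell solutions is
exploited, for other purposes, in \cite{S92a} and \cite[Section 4]{S26a}.
The step that we have not met elsewhere is the use of Lemma \ref{read} below
to read off all the $t_i$ and $t_i^2$ at once.

Apart from the MDPR theorem and Lagrange's four-square theorem, the proof of
Theorem \ref{main} quotes only two textbook facts (see \cite[Section 2]{D73}
and \cite[Section 7.8]{NZM}).
\begin{itemize}
\item[(P1)] For $A\gs2$, the integer solutions of $X^2-\Delta Y^2=1$ are
the pairs $(\pm x_k,y_k)$ with $k\in\Z$.
\item[(P2)] If a positive integer $d$ is not a square, then $X^2-dY^2=1$ has
an integer solution with $Y\ne0$.
\end{itemize}

Our construction also gives the two results on squares stated in the
abstract of \cite{S21}.

\begin{theorem}[Sun \cite{S21}]\label{squares}
Each r.e.\ set $\A\subseteq\N$ consists of those $a\in\N$ for which
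$R(a,z_1^2,\ldots,z_{17}^2)=0$ is solvable, where $R$ is a suitable
polynomial over $\Z$. For a suitable polynomial $\hat P$ over $\Z$, the
nonnegative values of $\hat P(z_1^2,\ldots,z_{20}^2)$ are exactly the primes.
\end{theorem}

Section 2 contains the lemmas on the sequences \eqref{seq}. In Section 3 we
describe an r.e.\ set by one equation and one inequality in eight unknowns.
The results stated above are deduced in Section 4.

\section{Some lemmas on Pell equations}

We keep the notation \eqref{seq}; an omitted argument is always $A$.
Congruences involving $\alpha$ are taken in the ring $\Z[\sqrt\Delta]$, in
which $\alpha$ is a unit with inverse $A-\sqrt\Delta$. Thus
$x_{-k}=x_k>0$ and $y_{-k}=-y_k$, and
\begin{equation}\label{step}
x_{k+1}=Ax_k+\Delta y_k,\qquad y_{k+1}=x_k+Ay_k.
\end{equation}
In particular, $y_{k+1}>Ay_k\gs0$ for $k\gs0$. So $|y_k|$ increases strictly
with $|k|$, and $|y_k|\gs A^{|k|-1}$ for $k\ne0$.

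\begin{lemma}\label{basic}
Let $A,G\gs2$ and $k$ be integers. Then $w_k$ is an integer with
$0\ls w_k\ls2|y_k|$, and
$$y_k\equiv k\pmod M,\qquad w_k\equiv k^2\pmod M.$$
Also, $y_k(G)-y_k(A)$ is a multiple of $G-A$.
\end{lemma}

\begin{proof}
The identity $\alpha^{k+1}-2\alpha^k+\alpha^{k-1}=2M\alpha^k$ gives
$$y_{k+1}-2y_k+y_{k-1}=2My_k,\qquad w_{k+1}-2w_k+w_{k-1}=2+2Mw_k.$$
Since $y_0=w_0=0$ and $y_1=w_1=1$, induction in both directions yields the
integrality of $w_k$ and the two congruences. It also shows that $y_k$ is a
polynomial in $A$ over $\Z$, whence the last assertion. Finally,
$x_k^2=1+\Delta y_k^2$ implies $0\ls x_k-1\ls A|y_k|\ls2M|y_k|$.
\end{proof}

\begin{lemma}\label{divide}
For nonzero integers $s$ and $t$, we have $y_s^2\mid y_t\iff sy_s\mid t$.
\end{lemma}

\begin{proof}
We may assume $s,t>0$. Write $t=sj+e$ with $0\ls e<s$. From
$\alpha^s\equiv x_s\pmod{y_s}$ we get $y_t\equiv x_s^jy_e\pmod{y_s}$. As
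$\gcd(x_s,y_s)=1$ and $0\ls y_e<y_s$, either side of the equivalence forces
$e=0$. For $t=sj$, expanding $(x_s+y_s\sqrt\Delta)^j$ gives
$y_t\equiv jx_s^{j-1}y_s\pmod{y_s^2}$. So both sides say that $y_s\mid j$.
\end{proof}

\begin{lemma}\label{pell}
Let $b\gs2$ be an integer, and suppose that $M=A-1>2b$. For integers
$u_1,u_2,u_3,v_1,v_2,v_3$, put
\begin{equation}\label{XY}
\begin{aligned}
X_1&=1+Mu_1,&\qquad Y_1&=b+Mv_1,\\
X_2&=1+Mu_2,& Y_2&=Y_1^2v_2,\\
G&=1+M(X_2^2-1)^2,& Y_3&=Y_1+bX_2^2+X_2Y_1v_3,
\end{aligned}
\end{equation}
and
\begin{equation}\label{E}
E=(X_1^2-\Delta Y_1^2-1)^2+(X_2^2-\Delta Y_2^2-1)^2
+(u_3^2-(G^2-1)Y_3^2-1)^2.
\end{equation}

{\rm (i)} If $E=0$ and $v_2\ne0$, then for some $t\in\Z$ we have
\begin{equation}\label{values}
X_1=x_b,\qquad Y_1=y_b,\qquad u_2=w_t,\qquad Y_2=y_t.
\end{equation}

{\rm (ii)} For every nonzero multiple $t$ of $by_b$, the six integers
$u_i,v_i$ can be chosen so that $E=0$, $v_2\ne0$ and \eqref{values} holds.
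\end{lemma}

\begin{proof}
We begin with an observation used in both parts. Suppose that
$X_2^2-1=\Delta Y_2^2\ne0$. Then $X_2^2\equiv1\pmod{Y_1}$. Hence $G\gs2$,
$G\equiv A\pmod{X_2}$ and $G\equiv1\pmod{Y_1}$, and Lemma \ref{basic} gives
\begin{equation}\label{two}
y_k(G)\equiv y_k\pmod{X_2},\qquad y_k(G)\equiv k\pmod{Y_1}
\end{equation}
for all $k$. Moreover $\gcd(X_2,Y_1)=1$, so as $v_3$ runs through $\Z$, the
number $Y_3$ runs through exactly the solutions of
\begin{equation}\label{Y3}
Y_3\equiv Y_1\pmod{X_2},\qquad Y_3\equiv b\pmod{Y_1}.
\end{equation}

(i) The numbers $X_1$, $X_2$ and all $x_k$ are congruent to $1$ modulo
$M>2$. So (P1) gives $(X_1,Y_1)=(x_s,y_s)$ and $(X_2,Y_2)=(x_t,y_t)$ for
some $s,t\in\Z$. It remains to show that $s=b$.

Suppose not. Since $s\equiv y_s\equiv b\pmod M$ and $M>2b$, we have
$|s|>b$. As $A\gs6$, it follows that
\begin{equation}\label{gap}
0<|b\pm s|<2|s|<A^{|s|-1}\ls|y_s|.
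\end{equation}
Now $y_t=y_s^2v_2\ne0$. So the observation applies, and $y_s\mid t$ by Lemma
\ref{divide}. By (P1), $Y_3=y_k(G)$ for some $k$. Comparing \eqref{two} with
\eqref{Y3}, we find
$$y_k\equiv y_s\pmod{x_t},\qquad k\equiv b\pmod{y_s}.$$
Write $k=2tj+e$ with $|e|\ls|t|$. Since
$\alpha^{2t}=2x_t\alpha^t-1\equiv-1\pmod{x_t}$, we have
$y_s\equiv y_k\equiv\pm y_e\pmod{x_t}$. But $|y_s|+|y_e|\ls2|y_t|<x_t$.
Hence $|y_s|=|y_e|$, and so $e=\pm s$. Therefore
$b\equiv k\equiv\pm s\pmod{y_s}$, contrary to \eqref{gap}.

(ii) Take $u_1=w_b$, $v_1=(y_b-b)/M$, $u_2=w_t$ and $v_2=y_t/y_b^2\ne0$.
These are integers by Lemmas \ref{basic} and \ref{divide}, and
\eqref{values} holds. By \eqref{two}, the number $y_b(G)$ solves \eqref{Y3},
so it equals $Y_3$ for some $v_3$. With $u_3=x_b(G)$ we get $E=0$.
\end{proof}

\begin{remark}
Lemmas \ref{basic}--\ref{pell} are classical in substance. Lemma
\ref{divide} and the comparison of two moduli in Lemma \ref{pell} go back to
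Matiyasevich \cite{M70}; see \cite{D73} and \cite{MR} for Pell equations.
Sun \cite{S92a} gave a version with integer unknowns, and our $Y_3$ is
modelled on the quantity $H$ in \cite[(4.4)]{S21}.
\end{remark}

The next lemma evaluates a quadratic polynomial at a residue of the index $t$.

\begin{lemma}\label{read}
Let $r$ be a positive integer, and put
$$p=2r+1,\qquad m=x_r+(A+1)y_r.$$
Let $c,d,e,t\in\Z$ with $t\equiv e\pmod p$ and $|e|\ls r$. Then there is an
integer $N\equiv ce+de^2\pmod M$ such that
\begin{equation}\label{near}
\left|(cy_t+dw_t)\left(1-\frac pm\right)-N\right|\ls\frac{2p(|c|+|d|)}A.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{step}, $y_{r+1}+y_r=m$ and $x_{r+1}-x_r=Mm$. The first equality
shows that $m\equiv p\pmod M$, and together they say that
$$\alpha^{r+1}-\alpha^{-r}=m(M+\sqrt\Delta).$$
The left side is a unit times $\alpha^p-1$, so it divides
$\alpha^t-\alpha^e$. Thus, for some $g,h\in\Z$,
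$$\alpha^t-\alpha^e=m(M+\sqrt\Delta)(g+h\sqrt\Delta).$$
Comparing coefficients and using $M\mid\Delta$, we get $m\mid y_t-y_e$ and
$Mm\mid x_t-x_e$. The latter means that $m\mid w_t-w_e$.

Put $L=cy_e+dw_e$. Then $cy_t+dw_t=L+mj$ for some $j\in\Z$, and
$$(cy_t+dw_t)\left(1-\frac pm\right)=L+(m-p)j-\frac{pL}m.$$
Take $N=L+(m-p)j$. By Lemma \ref{basic}, $N\equiv L\equiv ce+de^2\pmod M$
and $|L|\ls2(|c|+|d|)y_r$. Since $m>Ay_r$, this proves \eqref{near}.
\end{proof}

\section{An auxiliary theorem}

\begin{theorem}\label{aux}
Let $\A\subseteq\N$ be an r.e.\ set. There are polynomials $E$ and $O$ over
$\Z$, in a parameter $a$ and the eight unknowns
$f,q,u_1,u_2,u_3,v_1,v_2,v_3$, such that the following hold for all $a\in\N$.

{\rm (i)} If $E=0$ and $O>0$ for some values of the unknowns, then $a\in\A$.

{\rm (ii)} If $a\in\A$, then for every sufficiently large $f$ the other
seven unknowns can be chosen so that $E=0$ and $O>0$.

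Moreover, $f$ and $u_3$ occur in $E$ and $O$ only through their squares.
\end{theorem}

\begin{proof}
{\it Step 1: a quadratic system.} By the MDPR theorem and the four-square
theorem, $\A$ is defined by an equation $W=0$ in $a$ and some integer
unknowns. Following Skolem \cite{Sk}, give a new unknown to each input and
each intermediate value in a computation of $W$. This replaces $W=0$ by
equations of the forms $z=a$, $z=\text{constant}$, $z=z'+z''$ and $z=z'z''$.
Replace each equation of the last form by
$$\tilde z=z'+z'',\qquad 2z=\tilde z^2-(z')^2-(z'')^2,$$
with a further unknown $\tilde z$. We obtain polynomials
$F_0,\ldots,F_{l-1}$, each an integer linear combination of
$1,a,t_1,\ldots,t_n,t_1^2,\ldots,t_n^2$, such that for $a\in\N$,
\begin{equation}\label{system}
a\in\A\iff\exists t_1\ldots\exists t_n\,[F_0=\cdots=F_{l-1}=0].
\end{equation}

{\it Step 2: one congruence.} Let $\Lambda\gs1$ bound the sum of the
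absolute values of all coefficients of all the $F_j$. Fix a multiple $K$ of
$n!$ with $K>4n^2\Lambda$, and put
\begin{equation}\label{param}
b=K(a+1+f^2),\quad p_i=2ib+1,\quad M=b^{3l}p_1\cdots p_n,\quad A=M+1.
\end{equation}
For all $a\in\N$ and $f\in\Z$ we have $b>a$, $b>4n^2\Lambda$ and $M>2b$.
Define $\Phi$ and $c_i,d_i\in\Z[a,f]$ by
$$\Phi(t_1,\ldots,t_n)=\sum_{j=0}^{l-1}b^{3j}F_j
=c_0+\sum_{i=1}^n(c_it_i+d_it_i^2).$$
If $|t_i|\ls ib$ for all $i$, then
\begin{equation}\label{one}
M\mid\Phi(t_1,\ldots,t_n)\iff F_0=\cdots=F_{l-1}=0.
\end{equation}
Indeed, $|F_j|\ls\Lambda n^2b^2<b^3$ for each $j$. So if $b^{3l}\mid\Phi$,
then reduction modulo $b^3,b^6,\ldots,b^{3l}$ shows in turn that
$F_0,F_1,\ldots,F_{l-1}$ vanish. The converse is clear.

\smallskip
{\it Step 3: the polynomials.} With $b,M,A$ as in \eqref{param} and
$\Delta=A^2-1$, define $E$ by \eqref{XY} and \eqref{E}. For $i=1,\ldots,n$,
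expand
$$(X_1+Y_1\sqrt\Delta)^i=R_i+S_i\sqrt\Delta
\quad\text{with}\quad R_i,S_i\in\Z[X_1,Y_1,\Delta],$$
and put $m_i=R_i+(A+1)S_i$. Set
\begin{equation}\label{Theta}
\Theta=c_0+\sum_{i=1}^n(c_iY_2+d_iu_2)\left(1-\frac{p_i}{m_i}\right)
\end{equation}
and
\begin{equation}\label{O}
O=v_2^2\,(m_1\cdots m_n)^2\left(1-4(\Theta-qM)^2\right).
\end{equation}
The denominators cancel, so $O$ is $v_2^2$ times a polynomial over $\Z$. The
assertion about $f$ and $u_3$ is visible from these definitions.

\smallskip
{\it Step 4: the meaning of $O>0$.} Let $a\in\N$, and suppose that $v_2\ne0$
and that \eqref{values} holds for some $t\in\Z$. Let $t_i$ be the unique
integer with
\begin{equation}\label{res}
t\equiv t_i\pmod{p_i}\quad\text{and}\quad|t_i|\ls ib\qquad(i=1,\ldots,n).
\end{equation}
We claim that, for these $t_i$,
\begin{equation}\label{test}
\exists q\,[O>0]\iff F_0=\cdots=F_{l-1}=0.
\end{equation}

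By \eqref{values}, $m_i=x_{ib}+(A+1)y_{ib}>0$. Apply Lemma \ref{read} with
$r=ib$ and $e=t_i$ to the $i$th term of the sum in \eqref{Theta}, and add the
results. This gives an integer $N\equiv\Phi(t_1,\ldots,t_n)\pmod M$ with
$$|\Theta-N|\ls\frac2A\sum_{i=1}^np_i(|c_i|+|d_i|)
\ls\frac{2\,p_1\cdots p_n\,\Lambda b^{3l-3}}M
=\frac{2\Lambda}{b^3}<\frac12.$$
Neither $\Theta$ nor $N$ depends on $q$, and
$$O>0\iff|\Theta-qM|<\frac12\iff N=qM.$$
So a suitable $q$ exists exactly when $M\mid\Phi(t_1,\ldots,t_n)$. Now
\eqref{test} follows from \eqref{one}.

\smallskip
{\it Step 5: conclusion.} Suppose that $E=0$ and $O>0$. Then $v_2\ne0$, and
Lemma \ref{pell}(i) gives \eqref{values}. Hence $a\in\A$ by \eqref{test} and
\eqref{system}. This proves (i).

Now let $a\in\A$. Take a solution $t_1,\ldots,t_n$ of the system in
\eqref{system} and any $f\gs\max_i|t_i|$, so that $|t_i|\ls b$ for all $i$.
The numbers
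$$p_1,\ \ldots,\ p_n,\ by_b$$
are pairwise coprime. To see this, note that each $p_i$ is prime to $b$. For
$i\ne j$, a common divisor of $p_i$ and $p_j$ divides $jp_i-ip_j=j-i$, which
divides $b$. Also $by_b\equiv b^2\pmod{p_i}$, because $p_i\mid M$.

By the Chinese remainder theorem, some nonzero multiple $t$ of $by_b$
satisfies \eqref{res}. For this $t$, Lemma \ref{pell}(ii) provides $u_i,v_i$
with $E=0$, $v_2\ne0$ and \eqref{values}. Then \eqref{test} provides $q$ with
$O>0$. As $E$ does not involve $q$, this proves (ii).
\end{proof}

\begin{remark}
In \cite{J82,S21}, a code is valid only if its digits are small, and
binomial coefficients are brought in to certify this. Here every integer $t$
codes a bounded tuple through \eqref{res}, so no test of validity is needed.
The unknowns saved in this way let us keep both coordinates of each Pell
solution, which is why relation combining can be dropped too.
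\end{remark}

\section{Proofs of Theorem \ref{main}, Corollary \ref{eleven} and Theorem
\ref{squares}}

Let $E$ and $O$ be the polynomials attached to $\A$ by Theorem \ref{aux}.

\begin{proof}[Proof of Theorem \ref{main}]
(i) Make the substitution
\begin{equation}\label{subst}
\begin{gathered}
(q,u_1,u_2,u_3,v_1,v_2,v_3)=(z_2-z_1,\ldots,z_8-z_1),\\
f=z_1-\sum_{i=2}^8(z_i-z_1)^2,
\end{gathered}
\end{equation}
and define
$$P_\A(a,z_1,\ldots,z_9)=E^2+(f^2O-1-z_9)^2.$$
At a zero with $z_9\gs0$ we have $E=0$ and $O>0$. So \eqref{sound} follows
from Theorem \ref{aux}(i).

Let $a\in\A$ and $Z>0$. By Theorem \ref{aux}(ii), the conditions $E=0$ and
$O>0$ have a solution with $f\gs\max\{Z,2\}$. Denote its other seven entries,
in the order of \eqref{subst}, by $\xi_2,\ldots,\xi_8$, and take
$$z_1=f+\sum_{i=2}^8\xi_i^2,\qquad z_i=z_1+\xi_i\ \ (2\ls i\ls8),\qquad
z_9=f^2O-1.$$
Then \eqref{subst} holds and $P_\A=0$. Since $\xi_i^2+\xi_i\gs0$ and
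$f^2-1\gs f$, all nine numbers $z_i$ are at least $f\gs Z$. This proves
\eqref{large}.

(ii) Rename the eight unknowns of Theorem \ref{aux} as $z_1,\ldots,z_8$, and
define
$$Q_\A(a,z_1,\ldots,z_{10})=E^2+\left(z_9^2-(4O-2)z_{10}^2-1\right)^2.$$
If $O\ls0$ and $z_{10}\ne0$, then $z_9^2-(4O-2)z_{10}^2\gs2$, so the second
term cannot vanish. If $O>0$, then $4O-2$ is positive and congruent to $2$
modulo $4$, hence not a square. By (P2), the second term then vanishes for
some $z_9$ and some $z_{10}\ne0$. Thus \eqref{nonzero} follows from Theorem
\ref{aux}.
\end{proof}

\begin{remark}
Expressing positivity by a Pell equation with a nonzero unknown, as in part
(ii), is a device of Sun; see \cite{S92b} and \cite[Section 5]{S21}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{eleven}]
Take $\A$ r.e.\ but not recursive. By Theorem \ref{main}(i), $a\in\A$
exactly when $P_\A(a,z_1,\ldots,z_9)=0$ is solvable over $\N$. As Tung
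\cite{T85} noticed, the values of $(2x+1)(3y+1)$ are precisely the nonzero
integers: each of these is an odd number times a power of $-2$, and
$-2\equiv1\pmod3$. So Theorem \ref{main}(ii) shows that $a\in\A$ exactly when
$$Q_\A(a,z_1,\ldots,z_9,(2z_{10}+1)(3z_{11}+1))=0$$
is solvable over $\Z$. An algorithm for either problem would decide $\A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{squares}]
We use the same two representations as \cite[Section 6]{S21}. First, odd
numbers and multiples of $4$ are differences of two squares, so every integer
is $\delta(x^2-y^2)$ with $\delta\in\{1,2\}$. Second, let $k$ be positive and
odd. A positive integer congruent to $2$ modulo $4$ is a sum of three squares
by the Gauss--Legendre theorem \cite[Chapter 1]{N96}, and exactly two of them
are odd. So we may write $2k=(x+y)^2+(x-y)^2+(2z)^2$, that is,
$k=x^2+y^2+2z^2$.

In the polynomial
$$E^2+(2O-1-s_{15}-s_{16}-2s_{17})^2,$$
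replace $f^2$ by $s_{13}$, $u_3^2$ by $s_{14}$, and the other six unknowns of
$E$ and $O$ by $\delta_i(s_{2i-1}-s_{2i})$ for $i=1,\ldots,6$. Let
$R(a,s_1,\ldots,s_{17})$ be the product of the results over all
$\delta_1,\ldots,\delta_6\in\{1,2\}$. Then $R=0$ is solvable in squares
$s_1,\ldots,s_{17}$ exactly when $E=0$ and $O>0$ have a common integer
solution, that is, when $a\in\A$.

Now let $\A$ be the set of primes. Each prime, including $2$, has the form
$x^2+y^2+2z^2$. Following Putnam \cite{P60}, take
$$\hat P=(a+1)\left(1-R(a,s_1,\ldots,s_{17})^2\right)-1
\quad\text{with}\quad a=s_{18}+s_{19}+2s_{20}.$$
When all the $s_i$ are squares, $\hat P$ equals $a$ if $R=0$ and is negative
otherwise. So its nonnegative values are exactly the primes.
\end{proof}

\end{document}
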